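\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\EDP}{\textsf{EDP}}
\newcommand{\EDPwC}{\textsf{EDPwC}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\optlp}{\mathsf{OPT}_{\mathsf{LP}}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\mset}{\mathcal M}
\newcommand{\tset}{\mathcal T}
\newcommand{\cset}{\mathcal C}
\newcommand{\eps}{\epsilon}
\newcommand{\sse}{\subseteq}
\renewcommand{\phi}{\varphi}

\title{A Short Proof of the Polylogarithmic Approximation\\
for Edge-Disjoint Paths with Congestion $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of Edge-Disjoint Paths with Congestion (\EDPwC) consists of an
undirected graph, $k$ demand pairs and an integer $c$. It asks for paths joining
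as many of the pairs as possible, with no edge used more than $c$ times. Chuzhoy
and Li gave a randomized $O(\poly\log k)$-approximation for $c=2$. We give a short
proof of their theorem. Our routing is assembled from two layers, each of which is
edge-disjoint by itself. The first layer consists of \emph{double routers}: pairs
of edge-disjoint subgraphs in which the same large vertex set is well-linked. The
second layer joins the routers and the terminals into a tree. It is computed once,
in the whole graph, and does not have to avoid the first. This removes the main
case analysis, the re-routing and the restarts of the crossbar construction from
the earlier proof. The resulting approximation factor is $O(\log^{39}k)$.
\end{abstract}

\section{Introduction}

The input to the Edge-Disjoint Paths problem (\EDP) is an undirected graph $G$ on
$n$ vertices and a set $\mset=\{(s_1,t_1),\ldots,(s_k,t_k)\}$ of demand pairs. A
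pair is \emph{routed} by choosing a path between its two vertices, and the task is
to route as many pairs as possible on edge-disjoint paths. In \EDP{} with congestion
$c$ (\EDPwC), each edge may lie on up to $c$ of the paths.

The usual upper bound on the optimum is the multicommodity flow relaxation. For
$c=1$ its integrality gap is $\Theta(\sqrt n)$~\cite{GVY,CKS06}, but a little
congestion changes the picture. Building on work of Chekuri, Khanna and
Shepherd~\cite{ANF,CKS} and of Rao and Zhou~\cite{RZ}, Andrews~\cite{Andrews}
obtained a polylogarithmic approximation with congestion $\poly\log\log n$.
Chuzhoy~\cite{Chu12} brought the congestion down to $14$, and Chuzhoy and
Li~\cite{CL} brought it down to $2$. For every constant congestion, the integrality
gap is at least polylogarithmic~\cite{ACGKTZ}.

The ideas of~\cite{CL} were developed further in work on grid minors, but to our
knowledge this has not led to a simpler proof of the routing theorem. The
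tree-of-sets construction of Chekuri and Chuzhoy~\cite{CC} extends the argument
of~\cite{CL} to obtain a stronger object, and recent algorithmic work still builds
on it~\cite{Haj}. Chuzhoy's simplified construction~\cite{Chu15} does not give a
polynomial-time algorithm, and it starts from a sparsifier that rests on~\cite{CC}.
The recent fixed point argument of Luo, Pan and Zhao~\cite{LPZ} for directed graphs
loses a polynomial factor in the number of paths, which is too much here.

\paragraph{Our results.}
We give a new proof of the theorem of Chuzhoy and Li.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected graph with a set $\mset$ of $k$ demand pairs, and let
$\opt$ be the largest number of pairs that can be routed with congestion $2$. A
randomized polynomial-time algorithm routes, with high probability,
$\Omega(\opt/\log^{39}k)$ of the pairs with congestion at most $2$.
\end{theorem}

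As in~\cite{CL}, the guarantee also holds against the value of the flow relaxation.
We have not tried to optimize the exponent.

We keep the general plan of~\cite{Chu12,CL}. One finds polylogarithmically many
disjoint well-linked clusters, and then $k/\poly\log k$ connected subgraphs, which
we call \emph{tracks}, each of which contains a terminal and visits all the
clusters. One round of the cut-matching game~\cite{KRV} is played in each cluster,
and this turns the tracks into the vertices of an expander.

The difficulty is that a cluster has two jobs: it must let the tracks pass through,
and it must carry a matching. In~\cite{CL} these two jobs use up both units of
capacity inside the cluster, so all paths between clusters, and all paths from the
terminals, must stay out of the clusters in use. Much of that proof is spent on
arranging this. It distinguishes between a long path and many leaves in an auxiliary
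tree, performs edge-splitting separately in the two cases, and re-routes the paths
from the terminals by a stable matching. Moreover, the edges through which a cluster
will be entered are not known in advance. The construction may therefore fail at
several points, and each failure sends the algorithm back to recompute the clusters.

Our main observation is that both jobs can be done with \emph{one} unit of capacity.
We replace a cluster by a \emph{double router}: two edge-disjoint subgraphs in which
the same large vertex set is well-linked. Double routers are obtained by applying a
single clustering theorem twice. An entire second copy of $G$ is then free for
joining the routers and the terminals. This is done in one step, with no regard to
where the routers lie, and nothing has to be re-routed or recomputed.

There are two further simplifications. First, our clustering theorem uses a
piecewise linear potential with one breakpoint. It needs neither well-linked
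decompositions of the small clusters nor a random partition. Second, we never need
exact $1$-well-linkedness, to which~\cite{CL} devotes two grouping theorems with long
proofs. Elementary grouping supplies all but an $\eps$-fraction of the paths we ask
for, and each missing path costs at most one routed pair.

Several ingredients come from earlier work. Improving a clustering until well-linked
clusters appear is Chuzhoy's idea~\cite{Chu12}, and our two actions on large clusters
are streamlined versions of those in~\cite{CL}. Joining clusters by a
connectivity-preserving reduction followed by a degree-$3$ spanning tree also goes
back to~\cite{Chu12}; element connectivity was used for this purpose in~\cite{CE,CC}.
The choice of two entry points for the terminals and the pruning of the tree
follow~\cite{CL}. Splitting one well-linked cluster into two is the theme
of~\cite{Chu15}, although the statement, proof and use are different there. Completing
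matchings by fake edges is a familiar device in cut-matching games (see
e.g.~\cite{CGLNPS}). Apart from the max-flow min-cut theorem and elementary
probability, we use only four results without proof,
Theorems~\ref{thm:cks}--\ref{thm:win}. All four predate the work on constant
congestion in general graphs.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:overview} splits
the proof into two theorems. Section~\ref{sec:clusterings} constructs the double
routers, and Section~\ref{sec:routing} uses them to route the pairs. The Appendix
contains the routine proofs and a table of parameters.

\section{Preliminaries}\label{sec:prelim}

Graphs may have parallel edges. ``Efficiently'' means in polynomial time, ``with high
probability'' means with probability $1-1/\poly(n)$, and $\log x$ stands for
$\max\{1,\log_2x\}$. We write $[q]=\{1,\ldots,q\}$. The vertices in the demand pairs
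are called \emph{terminals}. We denote by $\optlp$ the largest total flow that can be
sent between the demand pairs, with at most one unit for each pair and at most one
unit on each edge.

For $X\sse V(G)$, let $d_G(X)$, or just $d(X)$, be the number of edges with exactly
one endpoint in $X$. Counting edges gives the standard inequality
\begin{equation}\label{eq:posi}
d(X\setminus Y)+d(Y\setminus X)\le d(X)+d(Y).
\end{equation}
A \emph{linkage} from $A$ to $B$ is a set of edge-disjoint paths, possibly of length
zero, that start at distinct vertices of $A$ and end at distinct vertices of $B$. By
the max-flow min-cut theorem, a largest linkage can be found efficiently, and its size
is $\min_X\{d(X)+|A\setminus X|+|B\cap X|\}$. We write $A\leadsto B$ if this size is
$|A|$. In that case,
\begin{equation}\label{eq:link}
|A\cap X|\le d(X)+|B\cap X|\qquad\text{for all }X\sse V(G).
\end{equation}

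\paragraph{Well-Linkedness.}
For $0<\alpha\le1$, a set $U\sse V(G)$ is \emph{$\alpha$-well-linked} in $G$ if
$d(X)\ge\alpha\min\{|U\cap X|,|U\setminus X|\}$ for all $X\sse V(G)$. Such a set lies
in a single component of $G$. Like all the work mentioned above on routing with small
congestion, we start from the following decomposition.

\begin{theorem}[\cite{ANF,CKS}; see also \cite{Chu12}]\label{thm:cks}
Given a graph $G$ and a set $\mset$ of $k$ disjoint demand pairs, one can efficiently
find vertex-disjoint subgraphs $G_i$ of $G$ and sets $\mset_i\sse\mset$ of pairs
contained in $G_i$, such that $\sum_i|\mset_i|=\Omega(\optlp/\log^2k)$ and the
terminals of $\mset_i$ are $\frac12$-well-linked in $G_i$.
\end{theorem}

The theorem is usually stated with the stronger conclusion that every matching on the
terminals of $\mset_i$ has a fractional routing of congestion $2$ in $G_i$.

\paragraph{Sparsest Cut.}
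Well-linkedness can be tested approximately.

\begin{theorem}[\cite{LR}]\label{thm:sc}
Given a graph $G$, a set $U\sse V(G)$ and $0<\rho\le1$, one can efficiently either
find a set $X$ with $d(X)<\rho\min\{|U\cap X|,|U\setminus X|\}$, or correctly conclude
that $U$ is $\Omega(\rho/\log|U|)$-well-linked in $G$.
\end{theorem}

\paragraph{Element Connectivity.}
Let $\Sigma$ be a set of vertices of a graph $L$. Its \emph{element connectivity} is
the largest $\lambda$ such that every two vertices of $\Sigma$ are joined by $\lambda$
paths, no two of which share an edge or a vertex outside $\Sigma$. It can be computed
by maximum flows.

\begin{theorem}[\cite{HO}; see also \cite{CK}]\label{thm:ho}
Let $e$ be an edge of $L$ with both endpoints outside $\Sigma$. Then deleting $e$ or
contracting $e$ preserves the element connectivity of $\Sigma$.
\end{theorem}

\paragraph{Spanning Trees of Small Degree.}
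The next theorem is due to Win, and the algorithm to F\"urer and
Raghavachari.\footnote{Their algorithm ends with a spanning tree, of maximum degree
$\Delta$ say, and a set $X$ consisting of all its vertices of degree $\Delta$ and some
of degree $\Delta-1$, such that no edge of $Z$ joins two components of the tree minus
$X$. There are at least $(\Delta-3)|X|+3$ such components, so the hypothesis forces
$\Delta\le3$.}

\begin{theorem}[\cite{Win,FR}]\label{thm:win}
Let $Z$ be a connected graph such that $Z-X$ has at most $|X|+2$ components for every
$X\sse V(Z)$. Then one can efficiently find a spanning tree of $Z$ with maximum degree
at most $3$.
\end{theorem}

\paragraph{The Grouping Technique.}
We need only the simplest form of the grouping of~\cite{ANF}. It is proved in
Appendix~\ref{app:grouping}.

\begin{lemma}\label{lem:grouping}
Let $U$ be $\alpha$-well-linked in a graph $H$ of maximum degree at most $4$, and let
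$0<\eps<1$. One can efficiently partition $U$ into groups of size at most
$5\lceil1/(\alpha\eps)\rceil$, lying in vertex-disjoint connected subgraphs of $H$,
with the following property. If $A,B\sse U$ are disjoint, $|A|=|B|$, and no group
contains two vertices of $A\cup B$, then $H$ has a linkage from $A$ to $B$ of size at
least $(1-\eps)|A|$.
\end{lemma}

\paragraph{The Cut-Matching Game.}
This game~\cite{KRV} is played on the vertex set $[q]$, with $q$ even. In every round
the cut player splits $[q]$ into two halves, and the matching player answers with a
perfect matching between them. We use it in the following form, proved in
Appendix~\ref{app:cmg}.

\begin{theorem}\label{thm:cmg}
There is an integer $\gamma=\gamma(k)=\Theta(\log^2k)$ and an efficient randomized
algorithm with the following property. Given an even $q\le k$ and a permutation $\pi$
of $[q]$, the algorithm plays $\gamma$ rounds as the cut player. It then outputs a set
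$I\sse[q]$ and vertex-disjoint paths, in the union of the matchings, joining $i$ to
$\pi(i)$ for all $i\in I$. Against every matching player,
$\mathbf E|I|\ge q/(256\gamma^2)$.
\end{theorem}

\section{Algorithm Overview}\label{sec:overview}

Call an instance $(G,\mset)$ \emph{well-linked} if $G$ has maximum degree at most $4$,
the $k$ demand pairs are disjoint, and the set $\tset$ of their $2k$ terminals is
$\frac12$-well-linked in $G$. By Theorem~\ref{thm:cks}, it is enough to handle such
instances. We assume that $k$ exceeds a suitable constant, since otherwise it suffices
to route a single pair. We set $\gamma=\gamma(k)$ and $N=8\gamma$.

\begin{definition}
An \emph{$\alpha$-double router} in $G$ is a triple $(H,H',U)$, where $H$ and $H'$ are
edge-disjoint subgraphs of $G$, and $U\sse V(H)\cap V(H')$ is $\alpha$-well-linked both
in $H$ and in $H'$. A \emph{good family of routers} consists of
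$\Omega(1/\log k)$-double routers $(H_j,H'_j,U_j)$, for $j\in[N]$, such that:
\begin{itemize}
\item the $2N$ subgraphs $H_j,H'_j$ are pairwise edge-disjoint;
\item the sets $U_j$ are disjoint, and each has size $\Omega(k/\log^{11}k)$; and
\item the set $\tset\cup U_1\cup\dots\cup U_N$ is $\frac1{6N+2}$-well-linked in $G$.
\end{itemize}
\end{definition}

The two layers of the routing correspond to the following two theorems.

\begin{theorem}\label{thm:routers}
In a well-linked instance, a good family of routers can be found efficiently.
\end{theorem}

\begin{theorem}\label{thm:routing}
Given a well-linked instance and a good family of routers, an efficient randomized
algorithm finds a routing with congestion at most $2$, in which the expected number of
routed pairs is $\Omega(k/\log^{37}k)$.
\end{theorem}

Theorem~\ref{thm:main} follows from these by a standard argument, given in
Appendix~\ref{app:main}.

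\section{Vertex Clusterings and Double Routers}\label{sec:clusterings}

We derive Theorem~\ref{thm:routers} from the next theorem, which finds sets that are
well-linked both inside and outside a cluster.

\begin{theorem}\label{thm:two-sided}
Let $T$ be $\alpha$-well-linked in a graph $G$ of maximum degree at most $4$, and let
$r\ge1$ be an integer. Put $\ell=16(r+1)$ and $h=\lfloor\alpha|T|/(2\ell)\rfloor$, and
assume that $h\ge2$. Then one can efficiently find disjoint sets
$S_1,\ldots,S_r\sse V(G)$ and subsets $W_j\sse S_j$ with $|W_j|\ge\alpha^2h/64$, such
that for every $j$:
\begin{enumerate}
\item[(a)] $W_j$ is $\Omega(1/(r\log|T|))$-well-linked both in $G[S_j]$ and in
$G-E(G[S_j])$; and
\item[(b)] $|W_j\cap X|\le2d(X)+|T\cap X|$ for all $X\sse V(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:routers}]
Apply Theorem~\ref{thm:two-sided} to $G$ and $\tset$ with $r=N$. Each resulting set
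$W_j$ has size $\Omega(k/\log^2k)$ and is $\beta$-well-linked in $G[S_j]$, where
$\beta=\Omega(1/\log^3k)$. For each $j$, apply the theorem again, to $G[S_j]$ and $W_j$
with $r=1$. This gives $U_j\sse S'_j\sse S_j$ with
$|U_j|=\Omega(\beta^3|W_j|)=\Omega(k/\log^{11}k)$. By (a), $U_j$ is
$\Omega(1/\log k)$-well-linked in both
\[
H_j=G[S'_j]\qquad\text{and}\qquad H'_j=G[S_j]-E(H_j).
\]
These $2N$ graphs are edge-disjoint. Finally, consider any cut of $G$, and let $X$ be a
side containing at most half of $\tset$, so that $|\tset\cap X|\le2d(X)$. Using (b)
twice,
\[
|U_j\cap X|\le2d(X)+|W_j\cap X|\le4d(X)+|\tset\cap X|\le6d(X).
\]
Hence $X$ contains at most $(6N+2)d(X)$ vertices of $\tset\cup U_1\cup\dots\cup U_N$.
\end{proof}

We now prove Theorem~\ref{thm:two-sided}. Call a set $X$ \emph{light} if
$|T\cap X|\le|T|/2$. A light set satisfies $d(X)\ge\alpha|T\cap X|$.

\begin{definition}
A \emph{clustering} is a partition of $V(G)$ into light sets, called clusters. A
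cluster $C$ is \emph{large} if $d(C)>2h$. A clustering is \emph{good} if it has no
large cluster. The \emph{potential} of a clustering $\cset$ is
\[
\phi(\cset)=\sum_{C\in\cset}f(d(C)),\qquad\text{where}\quad
f(x)=x+\eta\max\{x-h,0\}\quad\text{and}\quad\eta=\frac1{8\ell}.
\]
\end{definition}

The partition into single vertices is a good clustering. The potential is always an
integer multiple of $\eta$ between $0$ and $4|E(G)|$, so a sequence of clusterings with
decreasing potentials has polynomial length. We first show that the potential of a good
clustering can be lowered in many disjoint places, if we allow one large cluster.

\begin{claim}\label{clm:merge}
Given a good clustering $\cset$, one can efficiently find disjoint light sets
$X_0,\ldots,X_r$, each a union of clusters, such that merging the clusters in any one
$X_j$ lowers the potential.
\end{claim}

\begin{proof}
Call an edge \emph{crossing} if it joins two different clusters, and let $m$ be the
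number of such edges. Give each cluster $C$ the weight $d(C)$. Since clusters are
light, the total weight is $2m\ge\alpha|T|\ge2h\ell$, so every cluster has weight at
most $2h\le2m/\ell$. Put the clusters into bins one by one, opening a new bin whenever
the weight of the current one exceeds $2m/\ell$. This gives at most $\ell$ bins, each of
weight at most $4m/\ell$.

We pick $r+2$ disjoint pairs of bins greedily, so that the union of each pair contains
both endpoints of at least $m/\ell^2$ crossing edges. As long as at most $r+1$ pairs
have been picked, their total weight is at most $8m(r+1)/\ell=m/2$. So at least two bins
are unused, and at least $m/2$ crossing edges have both endpoints in unused bins. There
are at most $\ell^2/2$ pairs of unused bins, so one of them can be picked next.

At most one of the $r+2$ unions is not light. Let $X_0,\ldots,X_r$ be light ones. The
clusters in $X_j$ contribute at least $\sum_{C\sse X_j}d(C)\ge d(X_j)+2m/\ell^2$ to the
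potential, whereas $f(d(X_j))\le d(X_j)+\eta\cdot8m/\ell=d(X_j)+m/\ell^2$.
\end{proof}

We use two actions to get rid of a large cluster $S$.

\paragraph{Action 1: Splitting a large cluster.}
Let $W\sse S$ be a set of at most $h$ vertices, each incident to an edge leaving $S$.
Suppose that $(Y,Y')$ is a partition of $S$, and that the number of edges between $Y$
and $Y'$ is $c<\frac\eta4\min\{|W\cap Y|,|W\cap Y'|\}$. We replace $S$ by $Y$ and $Y'$.

\paragraph{Action 2: Absorbing a large cluster.}
Let $R$ be a set of at most $h$ vertices, and let $A$ minimize $d(A)+|R\cap A|$ among all
sets containing $S$. Suppose that $A$ is light. We replace $S$ by $A$, and every other
cluster $C$ by $C\setminus A$, dropping empty sets.

\begin{claim}\label{clm:actions}
Each action produces a clustering of smaller potential, in which every large cluster is
a subset of a previous large cluster.
\end{claim}

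\begin{proof}
Subsets of light sets are light, so both actions produce clusterings.

For Action 1, only the potential needs checking. Let $y$ and $y'$ be the numbers of edges
that leave $S$ from $Y$ and from $Y'$, where $y\le y'$ without loss of generality. Then
$y'>h$, since $S$ is large. Also $|W\cap Y|\le\min\{y,h\}$, so $4c<\eta\min\{y,h\}$. As
the slope of $f$ is at most $2$,
\[
f(y+c)+f(y'+c)\le f(y)+f(y')+4c<f(y)+f(y')+\eta\min\{y,h\}=f(y+y').
\]
The left side is the contribution of $Y$ and $Y'$, and the right side is that of $S$.

For Action 2, comparing $A$ with $V(G)$ gives $d(A)\le|R|\le h<d(S)$. For any other
cluster $C$, comparing $A$ with $A\setminus C\supseteq S$ gives
$d(A\setminus C)\ge d(A)$, and so $d(C\setminus A)\le d(C)$ by~\eqref{eq:posi}. Both
assertions follow, since $f$ is strictly increasing.
\end{proof}

When neither action can be carried out, we obtain a well-linked set.

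\begin{lemma}\label{lem:search}
Let $\cset$ be a good clustering, and let $X$ be one of the sets from
Claim~\ref{clm:merge}. Let $R\sse V(G)\setminus X$ satisfy $1\le|R|\le h$ and
$R\leadsto T$. Then one can efficiently find one of the following:
\begin{itemize}
\item a good clustering of potential less than $\phi(\cset)$; or
\item sets $W\sse S\sse X$ such that $|W|\ge\alpha|R|/8$, $W\leadsto R$ in $G-E(G[S])$,
and $W$ is $\beta$-well-linked in $G[S]$, where $\beta=\Omega(1/(r\log|T|))$.
\end{itemize}
\end{lemma}

\begin{proof}
We merge the clusters in $X$, and then perform a sequence of actions. By
Claims~\ref{clm:merge} and~\ref{clm:actions}, the potential keeps decreasing, and all
large clusters stay inside $X$. If no large cluster is left, we have the first outcome.

Otherwise, let $S$ be a large cluster. Compute a largest set of edge-disjoint paths from
$S$ to distinct vertices of $R$, together with a set $A\supseteq S$ that minimizes
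$d(A)+|R\cap A|$. By the max-flow min-cut theorem, this minimum is the number of paths.
If $A$ is light, perform Action 2 and repeat.

If $A$ is not light, then its complement is, and~\eqref{eq:link} gives
$|R\setminus A|\le d(A)+|T\setminus A|\le2d(A)/\alpha$. So the number of paths is
$d(A)+|R\cap A|\ge\alpha|R|/2$. Shorten each path so that only its first vertex lies in
$S$, and let $W$ be the set of first vertices. Since $R\cap S=\emptyset$, every path
starts with an edge leaving $S$. At most four paths start at any vertex, so
$\alpha|R|/8\le|W|\le h$. Keeping one path for each vertex of $W$ shows that
$W\leadsto R$ in $G-E(G[S])$. Now apply Theorem~\ref{thm:sc} to $G[S]$ and $W$, with
$\rho=\eta/4$. If it returns a cut, perform Action 1 and repeat. Otherwise we have the
second outcome.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two-sided}]
We maintain a good clustering $\cset$, starting from single vertices. Compute
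$X_0,\ldots,X_r$ by Claim~\ref{clm:merge}. As $X_0$ is light, there is a set $R$ of $h$
vertices of $T$ outside it. Apply Lemma~\ref{lem:search} to $X_0$ and $R$, obtaining
$W_0\sse S_0\sse X_0$. Then $W_0\leadsto T$ and $\alpha h/8\le|W_0|\le h$. So for each
$j\in[r]$ we may apply the lemma to $X_j$ with $R=W_0$, obtaining $W_j\sse S_j\sse X_j$
with $|W_j|\ge\alpha^2h/64$. If any application returns a good clustering instead, we
start over with that clustering. This happens only polynomially many times.

Property (b) follows by applying~\eqref{eq:link} to $W_j\leadsto W_0$ and to
$W_0\leadsto T$. For (a), the lemma says that $W_j$ is $\beta$-well-linked in $G[S_j]$.
The graph $G'=G-E(G[S_j])$ contains $G[S_0]$, so $W_0$ is $\beta$-well-linked in $G'$.
Moreover, $W_j\leadsto W_0$ in $G'$. Given a cut of $G'$, let $X$ be a side containing at
most half of $W_0$. Then
\[
|W_j\cap X|\le d_{G'}(X)+|W_0\cap X|\le2d_{G'}(X)/\beta,
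\]
so $W_j$ is $(\beta/2)$-well-linked in $G'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:routing}}\label{sec:routing}

Fix a good family of routers, and let $\eps=1/(1024N\gamma^2)=\Theta(1/\log^6k)$. There
are three steps. The first constructs the second layer, a set of edge-disjoint connected
subgraphs of $G$ that we call connectors. The second arranges the routers and the
terminals in a tree, with many connectors along each of its edges. The third builds the
tracks and routes the pairs.

\subsection{Step 1: Finding the Connectors}

Apply Lemma~\ref{lem:grouping} to $\tset\cup U_1\cup\dots\cup U_N$ in $G$, and to each
$U_j$ in $H_j$ and in $H'_j$. Every vertex belongs to at most three groups, and every
group has size at most $g=O(N/\eps)=O(\log^8k)$. Suppose first that for at least half of
the demand pairs, both terminals lie in the same group of $G$. Then at least $k/(2g)$
groups contain a pair. We route one pair from each on disjoint paths, and we are done. So
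assume that at least $k/2$ pairs have their terminals in different groups of $G$.

Let $K$ be the largest even integer with $3g(N+1)K\le\min\{k/2,|U_1|,\ldots,|U_N|\}$, so
that $K=\Omega(k/\log^{21}k)$. We choose disjoint sets $A_0,\ldots,A_N$ of $K$ vertices
each, such that:
\begin{itemize}
\item $A_0$ consists of the terminals of $K/2$ demand pairs, and $A_j\sse U_j$ for
$j\in[N]$;
\item no group of $G$ contains two chosen vertices, and no group of $H_j$ or $H'_j$
contains two vertices of $A_j$.
\end{itemize}
This can be done greedily, because each chosen vertex rules out at most $3g$ vertices,
and hence at most $3g$ pairs. We call the vertices of $A_j$ the \emph{ports of index $j$}.

\begin{lemma}\label{lem:connectors}
One can efficiently find edge-disjoint connected subgraphs of $G$, called
\emph{connectors}, each of which \emph{owns} some of the ports it contains, such that no
port has two owners and the following holds. For every nonempty
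$J\subsetneq\{0,\ldots,N\}$, at least $(1-\eps)K$ connectors own both a port with index
in $J$ and a port with index outside $J$.
\end{lemma}

\begin{proof}
Attach a pendant edge to every port, and take the line graph of the resulting graph. Add
new vertices $\Sigma=\{z_0,\ldots,z_N\}$, joining $z_j$ to the pendant edges at $A_j$. By
Lemma~\ref{lem:grouping}, $G$ has a linkage of size at least $(1-\eps)K$ between any two
of the sets $A_j$. Hence $\Sigma$ has element connectivity at least $(1-\eps)K$.

Apply Theorem~\ref{thm:ho} until no edge has both endpoints outside $\Sigma$. The vertices
outside $\Sigma$ now stand for disjoint connected sets of edges. Each such set gives a
connector: it owns the ports whose pendant edges it contains, and these pendant edges are
then removed. Take $i\in J$ and $j\notin J$. Every path from $z_i$ to $z_j$ alternates
between $\Sigma$ and the connectors, so it passes through a connector that owns ports with
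indices both in $J$ and outside $J$. There are at least $(1-\eps)K$ such paths with no
connector in common.
\end{proof}

\subsection{Step 2: Joining the Routers and the Terminals}

Let $q$ be the largest even integer with $q\le\eps K/N^3$, so that
$q=\Omega(k/\log^{33}k)$. Define a graph $Z$ on the vertex set $[N]$, in which $i$ and $j$
are adjacent if at least $(N+1)q$ connectors own ports of both indices.

\begin{claim}\label{clm:tough}
For every $X\sse[N]$, the graph $Z-X$ has at most $|X|+1$ components.
\end{claim}

\begin{proof}
Ignore every connector that owns ports of two distinct non-adjacent indices in $[N]$. There
are at most $\binom N2(N+1)q\le\eps K$ of these. Each remaining connector owns ports in at
most one component of $Z-X$. By Lemma~\ref{lem:connectors}, for each component $J$, at least
$(1-2\eps)K$ remaining connectors own a port with index in $J$ and a port with index outside
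$J$. The latter index must lie in $X\cup\{0\}$, and there are only $(|X|+1)K$ ports with such
indices. So the number $c$ of components satisfies $c(1-2\eps)\le|X|+1$. The claim follows,
since $2\eps c\le2\eps N<1$.
\end{proof}

In particular $Z$ is connected, and Theorem~\ref{thm:win} gives a spanning tree $F$ of $Z$
with maximum degree at most $3$.

We now add the terminals to $F$. By Lemma~\ref{lem:connectors} with $J=\{0\}$, at least
$(1-\eps)K$ connectors own both a terminal in $A_0$ and a port of nonzero index. In each of
them, select one such terminal $t$ and one such index $j(t)$. The selected terminals are
distinct, so for at least $K/2-\eps K\ge K/4\ge N^2q$ demand pairs both terminals are
selected. Therefore there are $a,b\in[N]$, possibly equal, and $q$ pairs, which we renumber
as $(s_1,t_1),\ldots,(s_q,t_q)$, with $j(s_i)=a$ and $j(t_i)=b$ for all $i\in[q]$. Attach to
$F$ a new leaf $\sigma$ at $a$ and a new leaf $\tau$ at $b$.

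If some vertex of $F$ now has degree more than $3$, then two of the branches at this vertex
contain neither $\sigma$ nor $\tau$, and we delete the smaller of the two. After at most two
such deletions the maximum degree is again at most $3$, and at least $N/4$ indices remain in
$F$. In such a tree, the leaves outnumber the vertices of degree $3$ by two. So at least half
of the remaining indices, and thus at least $N/8=\gamma$ of them, have degree at most $2$.

Finally, we assign to the edges of $F$ disjoint \emph{bundles} of $q$ connectors each. The
edge $\sigma a$ gets the connectors that own $s_1,\ldots,s_q$, and the edge $\tau b$ gets
those that own $t_1,\ldots,t_q$. Each other edge $ij$ in turn gets $q$ unused connectors that
own ports of both indices $i$ and $j$. These exist by the definition of $Z$, because $F$ has
at most $N+1$ edges. For an index $j$ and an edge $e$ of $F$ at $j$, form a set
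$P(j,e)\sse A_j$ by taking one port owned by each connector in the bundle of $e$. These sets
have size $q$ and are pairwise disjoint.

\subsection{Step 3: Building the Tracks and Routing}

We use each graph $H\in\{H_j,H'_j\}$ at most once, for the following operation. Given disjoint
sets $A,B\sse A_j$ with $|A|=|B|\le q$, we \emph{match $A$ to $B$ in $H$} by taking a largest
linkage from $A$ to $B$ in $H$, and pairing up the leftover vertices of $A$ and $B$ by new
\emph{fake edges}. By Lemma~\ref{lem:grouping}, at most $\eps q$ fake edges are needed. We
refer to both the paths and the fake edges as \emph{links}.

Consider an index $j$ in $F$, and let $e_1,e_2,e_3$ be its edges, as far as they exist. If $j$
has degree at least $2$, match $P(j,e_1)$ to $P(j,e_2)$ in $H_j$. If $j$ has degree $3$, also
match $P(j,e_1)$ to $P(j,e_3)$ in $H'_j$. The links give bijections between the bundle of $e_1$
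and the other bundles at $j$. Since $F$ is a tree, following these bijections partitions the
bundled connectors and the links into $q$ \emph{tracks}. Each track is connected and has exactly
one connector from every bundle. Number the tracks so that track $i$ has the connector that owns
$s_i$, and let $\pi(i)$ be the track with the connector that owns $t_i$. Then $\pi$ is a
permutation of $[q]$.

Run the algorithm of Theorem~\ref{thm:cmg} with $q$ and $\pi$. We act as the matching player,
using a different index $j$ of degree at most $2$ in each of the $\gamma$ rounds. For such an
index, $H'_j$ is still unused. The ports in $P(j,e_1)$ correspond bijectively to the tracks, so
the cut player's two halves split $P(j,e_1)$ into two halves. We match these in $H'_j$, and answer
with the resulting perfect matching of the tracks.

The algorithm outputs a set $I$ and vertex-disjoint paths from $i$ to $\pi(i)$, for $i\in I$.
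Replace every vertex on these paths by its track, and every edge by its link. For each $i\in I$,
this gives a connected graph $Q_i$ containing $s_i$ and $t_i$, and no connector or link is used by
two of these graphs. Discard every $Q_i$ that has a fake edge, and route $(s_i,t_i)$ inside each
remaining $Q_i$.

An edge of $G$ lies in at most one connector. It also lies in at most one link, since the graphs
$H_j,H'_j$ are edge-disjoint and each carries at most one linkage. So the congestion is at most
$2$. There are at most $2N\eps q=q/(512\gamma^2)$ fake edges, and each causes at most one $Q_i$ to
be discarded. The expected number of routed pairs is therefore at least
\[
\frac q{256\gamma^2}-\frac q{512\gamma^2}=\Omega\left(\frac k{\log^{37}k}\right).
\]
This proves Theorem~\ref{thm:routing}.\qed

\appendix

\section{Proof of Lemma~\ref{lem:grouping}}\label{app:grouping}

The counting below is a variant of the one used for boosting well-linkedness in~\cite{CC}. Let
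$p=\lceil1/(\alpha\eps)\rceil$. If $|U|<p$, a single group will do. Otherwise, root a spanning
tree of the component containing $U$. As long as possible, cut off the subtree of a lowest vertex
whose subtree has at least $p$ vertices of $U$. By the degree bound, such a piece has at most $4p$
of them. Add whatever remains to the last piece. The pieces are disjoint and connected, and each
has between $p$ and $5p$ vertices of $U$, which form a group.

Given $A$, $B$ and any $X\sse V(H)$, let $c=d_H(X)$ and $x=\min\{|A\cap X|,|B\setminus X|\}$. Then
$c+|A\setminus X|+|B\cap X|\ge|A|-(x-c)$, so it suffices to show that $x-c\le\eps|A|$. We may
assume that $x>c$. At least $x$ pieces meet $X$, at least $x$ meet its complement, and at most $c$
meet both. So each side contains at least $x-c$ whole pieces, and well-linkedness gives
$c\ge\alpha p(x-c)$. Hence $x-c\le\eps c\le\eps|A|$.\qed

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

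We begin with the usual transformations. Move each endpoint of each demand pair to a new pendant
vertex, so that the pairs are disjoint. Then replace every vertex of degree $D>4$ by a $D\times D$
grid, attaching its edges to distinct vertices of the first row. The maximum degree is now at most
$4$. Contracting the grids turns any routing in the new graph into one in the old graph, without
increasing the congestion. Conversely, a routing with congestion $2$ has at most $D$ paths through
a replaced vertex of degree $D$. Each can cross the grid using the columns of its two edges and a
row of its own, which keeps the congestion at most $2$. Sending half a unit along each path shows
that $\optlp\ge\opt/2$ in the new graph.

Theorem~\ref{thm:cks} now gives vertex-disjoint well-linked instances $(G_i,\mset_i)$ with
$\sum_i|\mset_i|=\Omega(\opt/\log^2k)$. By Theorems~\ref{thm:routers} and~\ref{thm:routing}, we can
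route $\Omega(|\mset_i|/\log^{37}k)$ pairs in $G_i$ in expectation, always with congestion at most
$2$. No run routes more than $|\mset_i|$ pairs, so a run achieves half of its expectation with
probability $\Omega(1/\log^{37}k)$. For each $i$, we keep the best of polynomially many independent
runs. With high probability, these routings together contain $\Omega(\opt/\log^{39}k)$ pairs.\qed

\section{Proof of Theorem~\ref{thm:cmg}}\label{app:cmg}

The first half of the proof is the analysis of~\cite{KRV}. The second half routes through random
intermediate destinations, as in~\cite{VB}.

\paragraph{Mixing.}
The matchings define a random walk on $[q]$: in step $t$, it follows the edge of the $t$-th matching
with probability $\frac12$, and otherwise stays where it is. Let $p(u,v)$ be the probability that the
walk from $u$ is at $v$ after the rounds played so far. This matrix is doubly stochastic. Define
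vectors $x_v=(p(u,v)-1/q)_{u\in[q]}$, and let $\psi=\sum_v\|x_v\|^2$. Then $\sum_vx_v=0$, and
initially $\psi\le k$. A new matching $M$ replaces the vectors of each matched pair by their average,
so it lowers $\psi$ by $\frac12\sum_{uv\in M}\|x_u-x_v\|^2$.

The cut player picks $\xi\in\{-1,1\}^q$ uniformly at random, and splits $[q]$ into halves at a median
$\mu$ of the numbers $y_v=\langle x_v,\xi\rangle$. These numbers sum to zero, so every answer $M$
satisfies
\[
\sum_{uv\in M}(y_u-y_v)^2\ge\sum_v(y_v-\mu)^2\ge\sum_vy_v^2,
\]
and the last sum has expectation $\psi$. Let $\theta=2\ln(8k)$ and
$z_{uv}=\max\{(y_u-y_v)^2-\theta\|x_u-x_v\|^2,0\}$. By Hoeffding's inequality,
$\Pr[(y_u-y_v)^2>s\|x_u-x_v\|^2]\le2e^{-s/2}$. Integrating over $s\ge\theta$ gives
$\mathbf Ez_{uv}\le\|x_u-x_v\|^2/(2k)$. Since $\sum_{u<v}\|x_u-x_v\|^2=q\psi\le k\psi$, we get
\[
\theta\cdot\mathbf E\sum_{uv\in M}\|x_u-x_v\|^2\ \ge\ \psi-\sum_{u<v}\mathbf Ez_{uv}\ \ge\ \psi/2.
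\]
So each round multiplies $\mathbf E\psi$ by at most $1-1/(4\theta)$. After
$\gamma=\lceil4\theta\ln(8k^3)\rceil$ rounds, $\mathbf E\psi\le1/(8k^2)$. With probability at least
$\frac12$ we then have $\psi\le1/(4q^2)$, and so $p(u,v)\ge1/(2q)$ for all $u,v$. If this fails, we
output $I=\emptyset$.

\paragraph{Routing.}
Independently for each $i\in[q]$, choose $w\in[q]$ uniformly. Sample a walk from $i$ and a walk from
$\pi(i)$, each conditioned on ending at $w$; this can be done by dynamic programming. Let $R_i$ be the
set of vertices the two walks visit. It contains a path from $i$ to $\pi(i)$, and $|R_i|\le4\gamma$.

Since $p(u,w)\ge1/(2q)$, each of the two walks follows any given trajectory with at most twice the
probability of the unconditioned walk. If one unconditioned walk starts at every vertex, then at each
of the $\gamma+1$ times, the expected number of walks at a vertex $v$ is $1$. Hence
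$\sum_i\Pr[v\in R_i]\le4(\gamma+1)\le8\gamma$ for every $v$. By independence, each $R_i$ meets at most
$32\gamma^2$ of the other sets in expectation.

Mark every $i$ independently with probability $1/(64\gamma^2)$. Let $I$ consist of the marked $i$ for
which $R_i$ meets no other marked set. A marked $i$ belongs to $I$ with probability at least $\frac12$.
Together with the probability of mixing, this gives $\mathbf E|I|\ge q/(256\gamma^2)$.\qed

\section{Table of Parameters}

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|l|}\hline
$\gamma$ & $\Theta(\log^2k)$ & Rounds of the cut-matching game\\\hline
$N$ & $8\gamma$ & Number of double routers\\\hline
$|U_j|$ & $\Omega(k/\log^{11}k)$ & Size of the well-linked set of a double router\\\hline
$\eps$ & $1/(1024N\gamma^2)$ & Fraction of paths that a linkage may miss\\\hline
$g$ & $O(N/\eps)=O(\log^8k)$ & Bound on the size of a group\\\hline
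$K$ & $\Omega(k/\log^{21}k)$ & Number of ports of each index\\\hline
$q$ & $\Theta(\eps K/N^3)=\Omega(k/\log^{33}k)$ & Size of a bundle, and number of tracks\\\hline
\end{tabular}
\end{center}

\end{document}
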